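\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\EY}{\mathbb E_Y}
\newcommand{\V}{\mathcal V}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Exact tail asymptotics for the steady-state $GI/GI/n$ queue\\
in the Halfin--Whitt regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and Goldberg bounded the limiting steady-state queue length of the
FCFS $GI/GI/n$ queue in the Halfin--Whitt regime by the supremum of a Gaussian
process. They conjectured that this bound has the correct large deviation
exponent for general arrivals. We prove that the ratio of the two tails
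converges to a positive constant, for every inter-arrival distribution with
finite variance and every processing time distribution with finite mean. If
processing times have infinite variance, the constant is $e^{-B^2/2}$, where $B$
is the excess parameter. If they have finite variance, we find the tail
explicitly up to a Pickands-type constant, and show that it is asymptotically a
pure exponential if and only if their third moment is finite.

The proofs compare the supremum of the Gaussian process with the value of an
optimal stopping problem for the same process, observed along an independent
renewal sequence.
\end{abstract}

\section{Introduction}

In the regime of Halfin and Whitt \cite{HW} (H--W), a queue with $n$ servers has
traffic intensity $1-Bn^{-1/2}$ for a fixed $B>0$, and its steady-state queue
length is of order $n^{1/2}$. The limit law is explicit for exponential
processing times \cite{HW}, their mixtures with a point mass at zero \cite{Wh},
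and deterministic processing times \cite{JMM}. Otherwise it is described only
implicitly. Reed \cite{Re} characterized the transient limit by a stochastic
convolution equation. Aghajani and Ramanan \cite{AR} characterized the
steady-state limit by a stochastic partial differential equation, for smooth
processing time distributions with $3+\varepsilon$ moments.

Quantitative work has therefore concentrated on the tail of the limit. Let
$c_A^2$ and $c_S^2$ be the squared coefficients of variation of the inter-arrival
and processing times. For lattice processing times with finite support, Gamarnik
and Mom\v cilovi\'c \cite{GM} found the large deviation exponent
$-2B/(c_A^2+c_S^2)$, and conjectured that it holds more generally. Gamarnik and
Goldberg \cite{GG} dominated the limit by the supremum $M$ of a Gaussian process
with negative drift. Assuming $2+\varepsilon$ moments and a regularity condition
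at zero, they deduced that the conjectured exponent is an upper bound. They
proved equality for Poisson arrivals and left general arrivals open. Goldberg
and Li \cite{GL} extended this method to asymptotically Pareto processing times
of index $\alpha\in(1,2)$, where the logarithm of the tail has order
$x^{\alpha-1}$. Their lower bound also needs Poisson arrivals, and they suggested
that this restriction is unnecessary. For the probability of delay see \cite{Go},
and for a moderate deviation scaling see \cite{Pu}.

We settle both questions, and we determine the tail itself rather than its
logarithm. For every processing time distribution with finite mean, the tail of
the limit is asymptotic to a positive constant times $\pr(M>x)$. No smoothness or
regular variation is assumed. When the variance is infinite, the constant is
$e^{-B^2/2}$, whatever the two distributions. When the variance is finite, we
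evaluate the tail up to a constant factor and find a transition at the third
moment, which is invisible on the logarithmic scale.

Our starting point is a formula for the limit in terms of the Gaussian process of
\cite{GG}. An observer who knows the whole path of this process moves along it by
i.i.d.\ steps distributed as the processing time, and chooses when to stop. The
limiting queue length is the best expected reward available to this observer,
whereas $M$ is the reward of an observer who can stop anywhere. The problem is
then to measure the loss caused by the random steps, given that $M$ is large.

Section~\ref{s:main} states the results, and Section~\ref{s:pre} collects tools.
Section~\ref{s:lim} derives the stopping formula. Sections~\ref{s:fin} and
\ref{s:inf} treat finite and infinite variance, and Section~\ref{s:con}
concludes. Three technical lemmas are proved in the Appendix.

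\section{Main results}\label{s:main}

Let $A$ and $S$ be strictly positive random variables, not both deterministic.
Throughout, we assume only that
\[
\E A=\E S=1,\qquad \E A^2<\infty .
\]
The common mean fixes the unit of time. Thus $c_A^2=\Var A$ and
$c_S^2=\Var S\in[0,\infty]$.

Fix $B>0$ and put $\lambda_n=n-Bn^{1/2}$ for $n>B^2$. The $n$th system is the
first-come-first-serve (FCFS) $GI/GI/n$ queue with inter-arrival times
distributed as $A/\lambda_n$ and processing times distributed as $S$. We use its
stationary version: arrivals form a stationary renewal process on $\mathbb R$,
and we take the increasing limit of the systems started empty at time $-H$, as
$H\to\infty$ \cite{Lo}. Let $Q^n(\infty)$ be the number in system at time $0$.
This is the steady state considered in \cite{GG} whenever the latter exists.

Let $N_1$ be an equilibrium renewal process with renewal distribution $S$. Let
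$\xi(t)$, $t\in\mathbb R$, be the continuous centered Gaussian process with
stationary increments and variance
\[
v(t)=c_A^2|t|+\Var N_1(|t|).
\]
This is the process $\mathcal A-\mathcal D$ of \cite{GG}. Let
$0=Y_0<Y_1<\cdots$ be an independent random walk with steps distributed as $S$,
and let $\EY$ denote expectation over this walk alone. For a function $f$ of at
most linear growth, put
\[
\V f(s)=\sup_\tau\EY f(s+Y_\tau),
\]
where $\tau\ge0$ ranges over the stopping times of the walk with finite mean.
Applying this to each path of $\xi$ separately, define
\[
Z(t)=\xi(t)-Bt,\qquad M=\sup_{t\ge0}Z(t),\qquad V=\V Z(0).
\]
Clearly $0\le V\le M$. The following description of the limit is the tool on
which our results rest.

\begin{proposition}\label{p:lim}
The sequence $n^{-1/2}(Q^n(\infty)-n)^+$ converges in distribution to $V$.
\end{proposition}

Our main result is that the bound $V\le M$ loses only a constant factor in the
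tail.

\begin{theorem}\label{t:ratio}
There is $\kappa\in(0,1]$ such that
\[
\lim_{x\to\infty}\frac{\pr(V>x)}{\pr(M>x)}=\kappa .
\]
If $\E S^2=\infty$, then $\kappa=e^{-B^2/2}$.
\end{theorem}

To describe the tail explicitly, define for $t\ge0$
\[
r(t)=\E(S-t)^+,\quad R(t)=\int_0^t r,\quad W(\pm t)=\int_0^tR,\quad
v_0(t)=(c_A^2-1)t+2W(t),
\]
and let
\[
I(x)=\inf\Bigl\{\frac{(x+Bt)^2}{2v_0(t)}:\ t>0,\ v_0(t)>0\Bigr\}.
\]

\begin{theorem}\label{t:fin}
Suppose $\E S^2<\infty$. Put $\theta=2B/(c_A^2+c_S^2)$ and
$h(t)=\frac13\E[S^3-((S-t)^+)^3]$. There is $C_*\in(0,\infty)$ such that, as
$x\to\infty$,
\[
\pr(V>x)\sim C_*e^{-I(x)},\qquad
I(x)=\theta x+\bigl(\tfrac12\theta^2+o(1)\bigr)h(x/B).
\]
In particular $e^{\theta x}\pr(V>x)$ has a finite limit, which is positive if and
only if $\E S^3<\infty$.
\end{theorem}

For finite variance, $C_*$ and $\kappa$ are given in \eqref{e:const}. As an
example, a Pareto tail of index $\alpha\in(2,3)$ makes $\pr(V>x)$ smaller than
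$e^{-\theta x}$ by a factor $\exp(-\Theta(x^{3-\alpha}))$. On the logarithmic
scale we obtain the statements left open in \cite{GG} and \cite{GL}.

\begin{corollary}\label{c:log}
In all cases $\log\pr(V>x)\sim-I(x)$. If $\E S^2<\infty$, then
$x^{-1}\log\pr(V>x)\to-2B/(c_A^2+c_S^2)$. If $\pr(S>t)\sim C_St^{-\alpha}$ with
$\alpha\in(1,2)$, then
\[
x^{1-\alpha}\log\pr(V>x)\to
-C_S^{-1}B^{3-\alpha}(2-\alpha)\Bigl(\frac{\alpha-1}{3-\alpha}\Bigr)^{2-\alpha}.
\]
\end{corollary}

\section{Preliminary results}\label{s:pre}

The letters $c,C$ denote positive constants, depending only on $B$ and the laws
of $A$ and $S$ unless a subscript indicates otherwise. They may change from line
to line. Let $F$ be the distribution function of $S$, let $\Phi$ be the standard
normal one, and put $\bar F=1-F$ and $\bar\Phi=1-\Phi$.

\subsection{Renewal processes}

Let $U(t)=\sum_{k\ge0}\pr(Y_k\le t)$. Let $t+\chi_t$ be the first point of the
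walk beyond $t$, and put $m(t)=\E\chi_t=U(t)-t$. For $\varphi\ge0$ with
$\varphi(0)=0$, decomposing by the last point in $[0,t]$ gives
\begin{equation}\label{e:over}
\E\varphi(\chi_t)=\int_{[0,t]}\gamma(t-s)\,U(ds),\qquad
\gamma(y)=\E\varphi((S-y)^+).
\end{equation}
The next two lemmas are proved in the Appendix. The relation $m\sim R$ is due to
Sgibnev \cite{Sg}.

\begin{lemma}\label{l:ren}
\textup{(i)} We have $v(t)=o(t^2)$, and for $t\ge0$,
\[
v(t)=(c_A^2-1)t+2\int_0^tm=v_0(t)+2\int_0^tr(s)m(t-s)\,ds .
\]
\textup{(ii)} For all $\varepsilon>0$, $t\ge0$ and nonincreasing $\gamma\ge0$,
\[
\Bigl|\int_{[0,t]}\gamma(t-s)\,U(ds)-\int_0^t\gamma\Bigr|
\le\varepsilon\int_0^t\gamma+C_\varepsilon\gamma(0).
\]
\textup{(iii)} If $\E S^2=\infty$, then $m\sim R$, $v'\sim2R$ and
$v\sim v_0\sim2W$ at infinity.
\end{lemma}

\begin{lemma}\label{l:grow}
Let $\zeta_n$ be right-continuous processes with stationary increments and
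$\zeta_n(0)=0$. Suppose that $\sup_n\E\sup_{[0,1]}\zeta_n^2<\infty$ and
$\sup_n\E\zeta_n(t)^2=o(t^2)$. Then for every $\varepsilon>0$ the variables
$\sup_{t\ge0}(|\zeta_n(t)|-\varepsilon t)$ are tight. In particular
$\xi(t)=o(|t|)$ almost surely.
\end{lemma}

\subsection{Gaussian processes}

We use three standard facts; for the first two see \cite{AT}.
\begin{itemize}
\item \emph{Borell's inequality.} The supremum $X$ of an almost surely bounded,
separable, centered Gaussian family with variances at most $s^2$ is integrable,
and $\pr(X>\E X+y)\le e^{-y^2/(2s^2)}$ for $y>0$.
\item \emph{Comparison with Brownian motion.} If the increments of a centered
Gaussian process have variance at most $K|u-u'|$ on an interval of length $L$,
then its expected oscillation there is at most $C\sqrt{KL}$.
\item \emph{Ehrhard's inequality} \cite{Eh}. For $X$ as above,
$z\mapsto\Phi^{-1}(\pr(X\le z))$ is concave.
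\end{itemize}
By Lemma~\ref{l:grow} and dominated convergence,
\begin{equation}\label{e:small}
\E\sup_{u\in\mathbb R}\frac{|\xi(u)|}{|u|+\rho}\to0\qquad\text{as }\rho\to\infty.
\end{equation}
The covariance of $\xi(t+u)-\xi(t)$ and $\xi(t)$ is
$k_t(u)=\frac12(v(t+u)-v(t)-v(u))$. Hence, when $v(t)>0$,
\begin{equation}\label{e:reg}
Z(t+u)-Z(t)=\eta_t(u)+k_t(u)\frac{\xi(t)}{v(t)}-Bu,
\end{equation}
where $\eta_t$ is a centered Gaussian process independent of $\xi(t)$, with
$\eta_t(0)=0$ and $\Var(\eta_t(u)-\eta_t(u'))\le v(u-u')$.

\section{Optimal stopping and proof of Proposition~\ref{p:lim}}\label{s:lim}

We combine the pathwise bound of \cite{GG} with a stationary form of Reed's
comparison with the infinite-server queue \cite{Re}. A recursion of the same kind
appears in \cite{GM} for finite support.

Let job $i\in\mathbb Z$ have arrival time $a_i$, waiting time $w_i$ and
processing time $S_i$. Let $X_n(t)$ be the number in system, and let
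$X_n^\infty(t)=\#\{i:a_i\le t<a_i+S_i\}$. We reverse time and put, for $t\ge0$,
\[
q_n(t)=n^{-1/2}(X_n(-t)-n)^+,\qquad g_n(t)=n^{-1/2}(X_n^\infty(-t)-n).
\]
The Gaussian limit of $g_n$ is classical \cite{Bo}. We need it in the following
form, which is proved in the Appendix.

\begin{lemma}\label{l:infserv}
We have $\sup_{n,t}\E g_n(t)^2<\infty$, and the finite-dimensional distributions
of $g_n$ converge to those of $g(t)=\EY Z(t+Y_1)-Z(t)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:lim}]
\emph{Step 1: growth of $q_n$.} Let $A(\cdot),N_1,\dots,N_n$ be independent
equilibrium renewal processes with renewal distributions $A,S,\dots,S$, and put
\[
\zeta_n(s)=n^{-1/2}\Bigl(A(\lambda_ns)-\lambda_ns-\sum_{i\le n}(N_i(s)-s)\Bigr).
\]
These processes satisfy the hypotheses of Lemma~\ref{l:grow}. Indeed,
$\E\sup_{s\le t}(A(s)-s)^2\le C(1+t)$ by Doob's inequality and Wald's identities.
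The normalized sum over $i$ has variance at most $v(s)$. Its supremum on $[0,1]$
is bounded in $L^2$ by \cite[Theorem 2.14.1]{VW}, because the variables $N_1(s)$,
$s\le1$, form a totally ordered class, hence a VC class, with square-integrable
envelope.

Consider the system started empty at time $-H$. By \cite[Lemma 2, Proposition 1
and Corollary 1]{GG} and time reversal, it can be coupled so that, for all
$t\in[0,H]$ simultaneously, its normalized queue length at time $-t$ is at most
$\sup_{s\ge t}(\zeta_n(s)-\zeta_n(t)-B(s-t))$, with the left-continuous version
of $\zeta_n$. For $\varepsilon\le B$ this is at most
$\varepsilon t+2\sup_{s\ge0}(|\zeta_n(s)|-\varepsilon s/2)$. Let $H\to\infty$ and
apply Lemma~\ref{l:grow}. We find that
\[
\Omega_K=\{q_n(t)\le J(t)\text{ for all }t\ge0\},\qquad J(t)=K+\varepsilon t,
\]
has probability tending to one as $K\to\infty$, uniformly in $n$.

\emph{Step 2: an equation for $q_n$.} We have
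\[
X_n(t)-X_n^\infty(t)=\sum_i\mathbf 1\{a_i\le t-S_i<a_i+w_i\}.
\]
The wait $w_i$ is determined by the arrival process and $(S_j)_{j<i}$. Let $p_i$
be the conditional mean of the $i$th term given these data. Then
$\sum_ip_i=\int(X_n(t-s)-n)^+F(ds)$, so
\[
q_n=\T_{g_n+e_n}q_n,\qquad\text{where }\ \T_gf(t)=\bigl(g(t)+\EY f(t+Y_1)\bigr)^+,
\]
and $n^{1/2}e_n(t)$ is the sum of the centered indicators at time $-t$. These are
martingale differences. If we retain only those with $\sum_{j\le i}p_j\le y$,
their sum has second moment at most $y$. Consequently
\begin{equation}\label{e:err}
\E[e_n(t)^2;\Omega_K]\le n^{-1/2}J(t+1).
\end{equation}

\emph{Step 3: passage to the limit.} Fix $k$. By monotonicity, on $\Omega_K$,
\begin{equation}\label{e:sand}
(\T_{g_n+e_n}^k0)(0)\le q_n(0)\le(\T_{g_n+e_n}^kJ)(0).
\end{equation}
Both bounds are $1$-Lipschitz functions of $g_n+e_n\in L^1(\nu)$, where $\nu$ is
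the sum of the laws of $Y_0,\dots,Y_{k-1}$. By \eqref{e:err} we may discard
$e_n$. If $\pi:[0,\infty)\to[0,\infty)$ has finite range, then
Lemma~\ref{l:infserv} and dominated convergence give
$\E\|g_n-g_n\circ\pi\|_{L^1(\nu)}\to\E\|g-g\circ\pi\|_{L^1(\nu)}$. The limit is
arbitrarily small for a suitable $\pi$. Hence $(\T_{g_n}^kf)(0)$ converges in
distribution to $(\T_g^kf)(0)$ for $f=0$ and $f=J$.

Backward induction and the definition of $g$ give
\[
(\T_g^kf)(0)=\max_{\tau\le k}\EY\bigl[Z(Y_\tau)+f(Y_k)\mathbf 1\{\tau=k\}\bigr].
\]
For $f=0$ this increases to $V$ as $k\to\infty$. For $f=J$, let $\tau$ be optimal
and put $K'=\sup_{t\ge0}(Z(t)+Bt/2)<\infty$. By Wald's identity the terminal
reward contributes at most $(\varepsilon+K/k)\EY\tau$. Since the maximum is
nonnegative,
\[
0\le K'-(B/2-\varepsilon-K/k)\EY\tau .
\]
If $\varepsilon+K/k\le B/4$, it follows that
$(\T_g^kJ)(0)\le V+4(\varepsilon+K/k)K'/B$. In \eqref{e:sand}, let $n\to\infty$,
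$k\to\infty$, $K\to\infty$ and $\varepsilon\to0$, in this order.
\end{proof}

\section{Finite variance and proof of Theorem~\ref{t:fin}}\label{s:fin}

In this section $\E S^2<\infty$, and $\sigma^2=c_A^2+c_S^2$. Integration gives
$v_0(t)=\sigma^2t-h(t)$. If $S$ is lattice with span $d$, let $\{\cdot\}$ denote
the fractional part and put
\[
\omega(t)=d^2\{t/d\}(1-\{t/d\}),\qquad b=\tfrac12(\E S^2)^2-\tfrac16d^2 .
\]
Otherwise put $d=1$, $\omega=0$ and $b=\frac12(\E S^2)^2$. By the key renewal
theorem \cite{As}, $m$ is bounded and $2m(t)-\omega'(t)\to\E S^2$.
Lemma~\ref{l:ren}(i) then shows that $v$ is Lipschitz and that
\begin{equation}\label{e:vfin}
v'(t)=\sigma^2+\omega'(t)+o(1),\qquad v(kd)=v_0(kd)+b+o(1),
\end{equation}
as $t\to\infty$ and as the integer $k\to\infty$. The second relation uses
dominated convergence, $\int_0^\infty r=\frac12\E S^2$ and, in the lattice case,
$\int_0^\infty r\omega'=d^2/6$.

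\subsection{The limiting stopping problem}

Write $\|f\|_s=\sup_{u\ge s}|f(u)|/(1+|u|)$, and consider continuous functions
satisfying
\begin{equation}\label{e:cone}
-K(1+|u|)\le f(u)\le K-|u|/K .
\end{equation}

\begin{lemma}\label{l:stab}
\textup{(i)} If $s\le0$ and $f,\tilde f$ satisfy \eqref{e:cone} on $[s,\infty)$,
then $|\V f(s)-\V\tilde f(s)|\le C_K\|f-\tilde f\|_s$.

\textup{(ii)} If $f$ is Lipschitz and satisfies \eqref{e:cone} on $\mathbb R$,
then $\V f(-kd)$ has a finite limit as $k\to\infty$.
\end{lemma}

\begin{proof}
Stopping at the first positive point gives $\V f(s)\ge-K(1+\sup m)$. Hence every
rule whose reward is within $1$ of optimal, for $f$ or for $\tilde f$, satisfies
$\EY|s+Y_\tau|\le C_K$. This proves (i).

For (ii), the function $w=\V f$ is Lipschitz and satisfies
$w(s)=\max(f(s),\EY w(s+Y_1))$. By the lower bound just proved, $w>f$ on
$(-\infty,-jd\,]$ for some $j$. Optional stopping gives
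$w(-kd)=\E w(-jd+\chi_{(k-j)d})$ for $k\ge j$. By the renewal theorem,
$\chi_{kd}$ converges in distribution, and its mean converges to the mean of the
limit. The claim follows.
\end{proof}

Near a high maximum, the path of $Z$ will be described by
\[
\Xi(u)=\xi(u)-\tfrac12\theta\bigl(v(u)-\omega(u)\bigr),\qquad u\in\mathbb R.
\]
By Lemma~\ref{l:grow}, almost surely $\Xi(u)/|u|\to-B$ as $|u|\to\infty$, and
$\Xi$ is a limit of Lipschitz functions in the norm $\|\cdot\|_{-\infty}$.
Lemma~\ref{l:stab} therefore allows us to define
\[
V_\infty=\lim_{k\to\infty}\V\Xi(-kd),\qquad M_\infty=\sup_{\mathbb R}\Xi,\qquad
\mathcal E=\{\Xi\le0\text{ on }d\mathbb Z\},
\]
with $-\infty<V_\infty\le M_\infty<\infty$.

We have $\pr(\mathcal E)>0$. Indeed, some $s\in d\mathbb Z$ maximizes $\Xi$ over
$d\mathbb Z$ with positive probability. The process $\Xi(s+\cdot)-\Xi(s)$ has the
law of $\Xi$ translated by $u\mapsto\theta\E[\xi(u)\xi(-s)]$. By the
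Cameron--Martin theorem, this law is equivalent to that of $\Xi$.

We shall prove that
\begin{equation}\label{e:const}
C_*=\frac{e^{\theta^2b/2}}{\theta Bd}\,\E[e^{\theta V_\infty};\mathcal E],\qquad
\kappa=\frac{\E[e^{\theta V_\infty};\mathcal E]}{\E[e^{\theta M_\infty};\mathcal E]}.
\end{equation}
Decomposing by the location of a discrete maximum is a known way to represent
Pickands constants; see Dieker and Yakir \cite{DY}.

\subsection{Proof of Theorem~\ref{t:fin}}

\emph{Step 1: the rate function.} Put
\[
J_x(t)=\frac{(x+Bt)^2}{2v_0(t)}
=\Bigl(\theta x+\frac{(x-Bt)^2}{2\sigma^2t}\Bigr)
\Bigl(1-\frac{h(t)}{\sigma^2t}\Bigr)^{-1}.
\]
The function $h$ is nondecreasing, concave and $o(t)$. Comparison with $t=x/B$
shows that a minimizer $t_*$ satisfies $t_*\sim x/B$, and hence
$h(t_*)\sim h(x/B)$. This gives the stated expansion of $I$. Since
$h(\infty)=\E S^3/3$, the last assertion of the theorem will follow from the
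first.

\emph{Step 2: localization.} Let $T$ be the almost surely unique maximizer of $Z$
on $\{0,d,2d,\dots\}$. If $M>Z(T)+z$ with $z>0$, then on some cell
$[kd,(k+1)d]$ the process $Z$ takes a positive value and oscillates by more than
$z$. By Borell's inequality these two events have probabilities at most
$Ce^{-ck}$ and $Ce^{-cz^2}$. Using Cauchy--Schwarz and summing over $k$, we get
\begin{equation}\label{e:gap}
\pr(M>Z(T)+z)\le Ce^{-cz^2}.
\end{equation}
Call $(t,y)$ \emph{central} if $t\in d\mathbb Z$, $|Bt-x|\le\delta x$ and
$-x^{2/3}\le y\le\delta x$. We have
$\pr(Z(t)\ge z)\le\exp(-(z+Bt)^2/(2v(t)))$ for $z>0$, and
$v(t)\le(\sigma^2+\varepsilon)t+C_\varepsilon$. A union bound over $t$, together
with \eqref{e:gap}, shows that for fixed $\delta>0$ and large $x$,
\[
\pr\bigl(M>x,\ (T,Z(T)-x)\text{ is not central}\bigr)\le e^{-(\theta+c_\delta)x}.
\]
As $I(x)\sim\theta x$, we can let $\delta=\delta_x\to0$ so slowly that this
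probability is $o(e^{-I(x)})$ and $|Bt_*-x|+x^{2/3}=o(\delta x)$.

\emph{Step 3: conditioning.} By \eqref{e:reg} and stationarity of increments,
given $Z(t)=x+y$ the process $Z(t+\cdot)-Z(t)$ has the law of
\[
\Xi_{t,y}(u)=\xi(u)+k_t(u)\,\frac{x+y+Bt+\xi(-t)}{v(t)}-Bu,\qquad u\ge-t .
\]
Uniformly over central pairs, $(x+y+Bt)/v(t)\to\theta$. By \eqref{e:vfin},
\[
k_t(u)=\tfrac12\bigl(\sigma^2u+\omega(u)-v(u)\bigr)+o(1)|u|
\quad\text{uniformly in }u\ge-t .
\]
Since $\theta\sigma^2=2B$, we get $\|\Xi_{t,y}-\Xi\|_{-t}\to0$ almost surely.
Also, almost surely $\Xi(kd)\ne0$ for all $k\ne0$. Lemma~\ref{l:stab}(i) now
gives, for all but countably many $y$ and uniformly in central $t$,
\begin{equation}\label{e:cond}
\pr(T=t,\ V>x\mid Z(t)=x+y)\to\pr(\mathcal E,\ V_\infty>-y).
\end{equation}
The same holds with $M,M_\infty$ in place of $V,V_\infty$.

For central pairs the mean of $\Xi_{t,y}$ is uniformly Lipschitz and at most
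$C-B|u|/2$, and its increments have variance at most $C|u-u'|$. The proof of
\eqref{e:gap} therefore applies to it. Because $V\le M$, the left side of
\eqref{e:cond} is at most $Ce^{-cy^2}$ when $y<0$, and likewise for $M$.

Let $p_t$ be the density of $Z(t)$. For central pairs,
$p_t(x+y)=p_t(x)e^{-(\theta+o(1))y}$. Integrating \eqref{e:cond} by dominated
convergence, and summing over central $t$, gives
\begin{equation}\label{e:sum}
\pr(V>x)=\bigl(\theta^{-1}\E[e^{\theta V_\infty};\mathcal E]+o(1)\bigr)
\sum_tp_t(x)+o(e^{-I(x)}).
\end{equation}
The same holds for $M$, and both expectations are finite.

\emph{Step 4: the sum.} By \eqref{e:vfin}, uniformly in central $t$,
\[
p_t(x)\sim(2\pi\sigma^2x/B)^{-1/2}\exp\bigl(\theta^2b/2-J_x(t)\bigr).
\]
Put $\vartheta=(x+Bt)/v_0(t)$, which tends to $\theta$. Since $v_0'\to\sigma^2$,
$v_0''=2r$ and $tr(t)\to0$,
\[
J_x''(t)=\frac{(B-\vartheta v_0'(t))^2}{v_0(t)}-\vartheta^2r(t)
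\sim\frac{B^3}{\sigma^2x}.
\]
Expanding about $t_*$ yields $\sum_tp_t(x)\sim e^{\theta^2b/2-I(x)}/(Bd)$.
Together with \eqref{e:sum}, this proves Theorem~\ref{t:fin} and \eqref{e:const}.
It also proves Theorem~\ref{t:ratio} when $\E S^2<\infty$. \qed

\section{Infinite variance and proof of Theorem~\ref{t:ratio}}\label{s:inf}

From now on $\E S^2=\infty$. The function $R$ is concave and unbounded, with
$R(0)=0$, $R(t)=o(t)$ and $tR(t)/2\le W(t)\le tR(t)$. By Lemma~\ref{l:ren},
$v(t)\asymp tR(t)$ for large $t$, and $v(u)\le C|u|R(|u|\vee1)$ for all $u$. In
particular,
\begin{equation}\label{e:var}
\sup_u\frac{v(u)}{(|u|+\rho)^2}\le C\frac{R(\rho)}{\rho},\qquad\rho\ge1 .
\end{equation}
We will show that the observer loses about $BR(t)/2$ in aiming at a high point
$t$, and that raising the level by this amount multiplies the probability by
$e^{-B^2/2}$. Since $R$ need not be regularly varying, the relevant times $t$ may
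be spread over many scales. For this reason we compare $V$ with $M$ without
evaluating either tail.

\subsection{Preliminary large deviation results}

All limits are taken as $x\to\infty$. Put
\[
a=\min_{t>0}\frac{x+Bt}{\sqrt{v(t)}},\qquad
\Gamma=\sup_{t\ge0}\frac{\xi(t)}{x+Bt}.
\]
Then $\{M>x\}=\{\Gamma>1\}$. Since $v(t)\to\infty$ and $v(t)=o(t^2)$, we have
$a\to\infty$ and $a=o(x)$. An event is \emph{negligible} if its probability is
$o(\pr(M>x))$.

\begin{lemma}\label{l:loc}
\textup{(i)} We have $\log\pr(M>x)\sim-a^2/2$. For fixed $y\ge0$,
\[
\pr(\Gamma>1+y/a^2)\sim e^{-y}\pr(M>x).
\]
\textup{(ii)} There are $\delta_x\to0$ such that, with
$\N=\{t>0:x+Bt\le(1+\delta_x)a\sqrt{v(t)}\}$, the event that $Z(t)>x$ for some
$t\ge0$ outside $\N$ is negligible. Moreover $t_0=\min\N\to\infty$, and uniformly
in $t\in\N$,
\begin{equation}\label{e:foc}
\frac{tR(t)}{v(t)}-\frac{Bt}{x+Bt}\to0,\qquad
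R(t)\sim\frac{B(x+Bt)}{a^2}\asymp\frac t{a^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:small}, $\mu_x=\E\sup_{t\ge0}|\xi(t)|/(x+Bt)\to0$. For fixed $z>0$
and large $x$,
\[
\bar\Phi(az)\le\pr(\Gamma>z)\le\exp(-a^2(z-\mu_x)^2/2).
\]
This proves the first claim. It also shows that the concave functions
$G(z)=\Phi^{-1}(\pr(\Gamma\le z))$ satisfy $G(z)/a\to z$. Their slopes near $z=1$
are therefore $a(1+o(1))$. Thus $G(1+y/a^2)=G(1)+(y+o(1))/a$ with $G(1)\sim a$,
and (i) follows.

Take $\delta_x=(\mu_x+1/a)^{1/2}$. By Borell's inequality, the event in (ii) has
probability at most
$\exp(-(1+\delta_x)^2(1-\mu_x)^2a^2/2)=o(\bar\Phi(a))$. Also $t_0\to\infty$,
because $a=o(x)$.

For $t\in\N$ put $p=Bt/(x+Bt)$ and $p'=tR(t)/v(t)$, so that
$\frac12-o(1)\le p'\le1+o(1)$. For fixed small $\delta$ of either sign,
Lemma~\ref{l:ren}(iii) and concavity of $R$ give
$v((1+\delta)t)/v(t)=1+2\delta p'+O(\delta^2)+o(1)$. By the definitions of $a$
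and $\N$, this ratio is at most $(1+\delta_x)^2(1+\delta p)^2$. Hence
$\delta(p'-p)\le C\delta^2+o(1)$, and so $p'-p\to0$. The remaining claims follow
from $v(t)\sim(x+Bt)^2/a^2$ and $p\ge\frac12-o(1)$.
\end{proof}

\subsection{The path near a high point}

Define
\[
f_t(u)=\frac B{R(t)}\bigl(W(t+u)-W(t)-W(u)\bigr)-Bu,\qquad u\ge-t .
\]
This plays the role of the most likely path in the theory of Gaussian queues
\cite{Di2}. For $u\ge0$ and $0\le y\le t$,
\begin{align}
-f_t(u)&=\frac B{R(t)}\int_0^u\bigl(R(s)+R(t)-R(t+s)\bigr)ds,\label{e:right}\\
-f_t(-y)&=\frac B{R(t)}\int_0^y\bigl(R(s)+R(t-s)-R(t)\bigr)ds.\label{e:left}
\end{align}
In particular,
\begin{equation}\label{e:fbound}
0\le-f_t(u)\le B|u|R(|u|)/R(t).
\end{equation}
As $t\to\infty$, uniformly in $u\ge-t$,
\begin{equation}\label{e:k}
k_t(u)=W(t+u)-W(t)-W(u)+o(R(t))|u|,\qquad |k_t(u)|\le CR(t)|u|.
\end{equation}
Indeed, the derivative of $v-2W$ is $o(R(y))$ uniformly on $[0,y]$. So the error
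is $|u|\,o(R(2t))$ if $|u|\le t$. It is $t\,o(R(2u))$ if $u>t$, and then
$tR(2u)\le2uR(t)$.

\begin{lemma}\label{l:shape}
Fix $\varepsilon\in(0,1)$. Outside a negligible event, every $s\ge0$ with
$Z(s)>x$ lies in $\N$ and admits $t\in\N$ such that $|t-s|\le CR(t)$,
$Z(t)\ge Z(s)-\varepsilon R(t)$, and
\begin{equation}\label{e:shape}
|Z(t+u)-Z(t)-f_t(u)|\le\varepsilon(|u|+R(t))\qquad\text{for all }u\ge-t .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} For $t\in\N$ put
$\Lambda_t=\sup_{u\ge-t}|\eta_t(u)|/(|u|+R(t))$. This variable is independent of
$\xi(t)$. By \eqref{e:reg} and \eqref{e:k},
\begin{equation}\label{e:Lam}
\Lambda_t\le C\sup_{u\ge-t}\frac{|\xi(t+u)-\xi(t)|}{|u|+R(t)},
\end{equation}
where the choice $u=-t$ controls $|\xi(t)|/t$. If $Z(s)>x$ and $|s-t|\le CR(t)$,
the same two relations and $x+Bt\le Ct$ give
\begin{equation}\label{e:near}
Z(t)\ge x-C(1+\Lambda_t)R(t).
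\end{equation}
By Lemma~\ref{l:loc} we may assume that $s\in\N$ and $\Gamma\le1+\varepsilon$.
Suppose we find $t\in\N$ with $|s-t|\le CR(t)$ and $\Lambda_t\le\varepsilon$.
Then \eqref{e:near} and \eqref{e:foc} give
$\xi(t)/v(t)=(1+O(\varepsilon))B/R(t)$. So \eqref{e:reg} and \eqref{e:k} yield
\eqref{e:shape} with $C\varepsilon$ in place of $\varepsilon$. Since $f_t\le0$,
also $Z(s)-Z(t)\le C\varepsilon R(t)$. As $\varepsilon$ is arbitrary, it is
enough to find such a $t$.

\emph{Step 2: times $s<a^2t_0$.} For $j\ge0$ with $2^j\le a^2$, put
\[
t_j=2^jt_0,\qquad\rho_j=t_j/\lceil a^2\rceil,\qquad\beta_j=\rho_j/R(\rho_j).
\]
By \eqref{e:foc}, $\rho_0\asymp R(t_0)\to\infty$. Since $\rho_j\le t_0$,
\begin{equation}\label{e:beta}
\beta_j\ge\max(\beta_0,c2^j),\qquad\beta_0\to\infty .
\end{equation}
Divide $[t_j,2t_j)$ into cells of length $\rho_j$. In each cell that meets $\N$
choose one point of $\N$, and call the set of these points $\N_j$. For
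$t\in\N_j$ we have $R(t)\asymp\rho_j$ and $v(t)\asymp a^2\rho_j^2$. Call $t$
\emph{bad} if $\Lambda_t>\varepsilon$ and $Z$ exceeds $x$ in its cell.

By \eqref{e:Lam}, \eqref{e:small}, \eqref{e:var} and Borell's inequality,
$\pr(\Lambda_t>y)\le e^{-c\beta_jy^2}$ for all $y\ge\varepsilon$, once $x$ is
large. Use \eqref{e:near}, independence, $R(t)/\sqrt{v(t)}\le C/a$, and the
inequality $\bar\Phi(z-y)\le e^{(z+1)y}\bar\Phi(z)$ for $z,y\ge0$. These give
\begin{equation}\label{e:bad}
\pr(t\text{ is bad})\le\pr(Z(t)>x)\,\E[e^{C(1+\Lambda_t)};\Lambda_t>\varepsilon]
\le Ce^{-c\varepsilon^2\beta_j}\pr(Z(t)>x).
\end{equation}
We sum this bound by the second moment method. Let $t,t'\in\N_j$, and suppose
that $u=t'-t$ lies in $[\rho_j,c_1t_j/\beta_j]$, where $c_1$ is a small constant.
By \eqref{e:k},
\[
\Var(\xi(t')\mid\xi(t))=v(u)-\frac{k_t(u)^2}{v(t)}
\ge c\frac{u\rho_j}{\beta_j}-C\frac{u^2\rho_j}{t_j}
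\ge\frac c2\,\frac{u\rho_j}{\beta_j}.
\]
So the correlation $\varrho$ of $\xi(t)$ and $\xi(t')$ satisfies
$a^2(1-\varrho^2)\ge cu/(\rho_j\beta_j)$. Let $a'\ge a$ be the smaller of the two
standardized levels. By considering the sum of the standardized variables,
\[
\pr(Z(t)>x,\ Z(t')>x)\le\bar\Phi\Bigl(a'\sqrt{\tfrac2{1+\varrho}}\Bigr)
\le\bar\Phi(a')e^{-a^2(1-\varrho^2)/8}\le\bar\Phi(a')e^{-cu/(\rho_j\beta_j)}.
\]
Let $L$ count the points of $\N_j$ at which $Z>x$, within a given interval of
length $c_1t_j/\beta_j$. The last bound gives $\E L^2\le C\beta_j\E L$, and hence
$\E L\le C\beta_j\pr(L>0)\le C\beta_j\pr(M>x)$. At most $C\beta_j$ such intervals
cover $\N_j$. With \eqref{e:bad}, the probability that there is a bad point is at
most
\[
C\,\pr(M>x)\sum_j\beta_j^2e^{-c\varepsilon^2\beta_j}.
\]
The sum tends to zero by \eqref{e:beta}.

\emph{Step 3: times $s\ge a^2t_0$.} Here we take $t=s$. Let
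$\N'=\N\cap[a^2t_0,\infty)$, so that $R(t)\ge ct/a^2\ge ct_0$ on $\N'$. We first
show that
\begin{equation}\label{e:far}
\E\sup_{t\in\N'}\Lambda_t\to0 .
\end{equation}
Let $O_k$ be the oscillation of $\xi$ on $[kt_0,(k+1)t_0]$. Put $p=\log a$ and
$O^*=\sup_{l\ge1}l^{-1}\sum_{0\le k<l}O_k^p$. The interval between $t$ and $t+u$
is covered by at most $L=C(|u|+R(t))/t_0$ of these cells, all with index below
$Ca^2L$. H\"older's inequality gives
$|\xi(t+u)-\xi(t)|\le L(Ca^2O^*)^{1/p}$. Thus
$\sup_{\N'}\Lambda_t\le C(O^*)^{1/p}/t_0$ by \eqref{e:Lam}. By the $L^2$ maximal
ergodic inequality and Gaussian concentration,
\[
\E(O^*)^{1/p}\le(4\E O_0^{2p})^{1/(2p)}\le C\sqrt{p\,t_0R(t_0)}
\le Ct_0\sqrt{\log a}\,/a .
\]
This proves \eqref{e:far}.

For a small fixed $\nu>0$, consider the Gaussian family
\[
\frac{\xi(t)}{x+Bt}\pm\nu\frac{\eta_t(u)}{|u|+R(t)},\qquad t\in\N',\ u\ge-t .
\]
Its expected supremum tends to zero. The two summands are independent, so by
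\eqref{e:var} and $R(t_0)/t_0\le C/a^2$ its variances are at most
$(1+C\nu^2)/a^2$. If some $t\in\N'$ has $Z(t)>x$ and $\Lambda_t>\varepsilon$,
then the supremum exceeds $1+\nu\varepsilon$. The probability of this is at most
\[
\exp\Bigl(-\frac{a^2}2\cdot\frac{(1+\nu\varepsilon-o(1))^2}{1+C\nu^2}\Bigr).
\]
For $\nu<\varepsilon/C$ the event is negligible, by Lemma~\ref{l:loc}(i).
\end{proof}

We next compute the cost of overshooting a high point. The identity in the
following lemma is the source of the universal constant.

\begin{lemma}\label{l:loss}
Let $\gamma_t(y)=-\E f_t((S-y)^+)$. Then $\int_0^t\gamma_t=BR(t)/2$, and
\[
-\E f_t(\chi_t)\sim\tfrac12BR(t)\quad(t\to\infty),\qquad
t\gamma_t(t)\ge\tfrac12BR(t)-3B\,\frac{2W(t)-tR(t)}t .
\]
\end{lemma}

\begin{proof}
The integrand $\psi(s)$ in \eqref{e:right} increases from $0$ to $R(t)$, and
$\psi'(s)=r(s)-r(t+s)$. So $-f_t$ is convex, nondecreasing and $B$-Lipschitz on
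$[0,\infty)$, and
\[
\int_0^t\gamma_t=\frac B{R(t)}\int_0^\infty\psi(s)\int_0^t\bar F(y+s)\,dy\,ds
=\frac B{R(t)}\int_0^\infty\psi\psi'=\frac{BR(t)}2 .
\]
The function $\gamma_t$ is nonincreasing, with $\gamma_t(0)\le B$. So the second
claim follows from \eqref{e:over} and Lemma~\ref{l:ren}(ii).

Integrating $\gamma_t(y)-\gamma_t(t)\le B(r(y)-r(t))$ over $[0,t]$ gives
\[
\tfrac12BR(t)-t\gamma_t(t)\le B(R(t)-tr(t))=B\int_0^tu\bar F(u)\,du .
\]
Both $t-u$ and $\bar F(u)$ decrease in $u$. Chebyshev's association inequality
for the measure $u\,du$ therefore gives
\[
2W(t)-tR(t)=\int_0^t(t-u)u\bar F(u)\,du\ge\frac t3\int_0^tu\bar F(u)\,du.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:ratio}}

We show that, outside negligible events,
\begin{align}
\Gamma>1+zB/a^2\ &\text{ implies }\ V>x,&&\text{for fixed }z>B/2,\label{e:low}\\
\Gamma\le1+zB/a^2\ &\text{ implies }\ V\le x,&&\text{for fixed }0<z<B/2.\label{e:up}
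\end{align}
Letting $z\to B/2$ in Lemma~\ref{l:loc}(i) then gives $\kappa=e^{-B^2/2}$. We
work on the event of Lemma~\ref{l:shape}, with $\varepsilon$ small and $x$ large.

\emph{Proof of \eqref{e:low}.} Some $s$ satisfies $Z(s)-x>zB(x+Bs)/a^2$. Take $t$
from Lemma~\ref{l:shape}. Since $t\sim s$, the right side is $(z+o(1))R(t)$ by
\eqref{e:foc}. Stop at the first point beyond $t$. By \eqref{e:shape},
Lemma~\ref{l:loss} and $m\sim R$,
\[
V\ge\EY Z(t+\chi_t)\ge x+\bigl(z-B/2-3\varepsilon-o(1)\bigr)R(t)>x .
\]

\emph{Proof of \eqref{e:up}.} We may assume $M>x$. The hypothesis and
\eqref{e:foc} give
\begin{equation}\label{e:cap}
Z(s)-x\le(z+o(1))R(s)\mathbf 1\{s\in\N\},\qquad s\ge0 .
\end{equation}
Choose any point at which $Z>x$, and take the corresponding $t$ from
Lemma~\ref{l:shape}. By \eqref{e:shape} and \eqref{e:cap},
$Z(t+u)-x\le f_t(u)+\varepsilon|u|+CR(t)$. Put
\[
\ell(u)=\bigl(-f_t(u)-2\varepsilon|u|\bigr)^+ .
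\]
On $[0,\infty)$ this function is convex and nondecreasing. If $\ell(u)>0$, then
$R(|u|)>2\varepsilon R(t)/B$ by \eqref{e:fbound}. Since $R(y)=o(y)$, this forces
$CR(t)\le\varepsilon|u|$ for large $x$. Thus
\begin{equation}\label{e:pen}
Z(t+u)-x\le-\ell(u)\qquad\text{whenever }\ell(u)>0 .
\end{equation}
Every sequence $x\to\infty$ has a subsequence along which $t_0/x$ is bounded or
tends to infinity. It suffices to treat these two cases, choosing $\varepsilon$
after the subsequence.

\emph{Case 1: $t_0/x\to\infty$.} By \eqref{e:foc}, $R(s)\sim sR(t)/t$ uniformly
in $s\in\N$, and $2W(t)\sim tR(t)$. From \eqref{e:cap} and \eqref{e:pen},
\[
Z(s)-x\le(z+\varepsilon)\frac{R(t)}ts-\ell((s-t)^+),\qquad s\ge0 .
\]
By convexity, the expected increase of $\ell((\cdot-t)^+)$ in one step of the
walk is smallest when the step starts at $0$. By Lemma~\ref{l:loss} and
$r(t)\le R(t)/t$, that smallest value satisfies
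\[
\E\ell((S-t)^+)\ge\gamma_t(t)-2\varepsilon r(t)
\ge\bigl(B/2-2\varepsilon-o(1)\bigr)R(t)/t .
\]
For every $\tau$ with finite mean, Wald's identity now gives
\[
\EY Z(Y_\tau)-x\le\bigl(z-B/2+3\varepsilon+o(1)\bigr)\frac{R(t)}t\,\EY\tau\le0 .
\]

\emph{Case 2: $t_0\le Kx$.} We first show that $\max\N\sim t_0$. Otherwise, along
a subsequence, $\N$ contains a point $t'\ge(1+\delta)t_0$ with $\delta>0$ fixed.
By \eqref{e:foc}, the chord of $R$ over $[t_0,t']$ has slope $(1+o(1))B^2/a^2$.
Concavity then gives $a^2R(s)\le B(x+Bs)+o(x)$ on $[0,t_0]$. Integrating,
\[
2a^2W(t_0)\le(x+Bt_0)^2-x^2+o(x^2).
\]
This contradicts $2a^2W(t_0)\sim a^2v(t_0)\sim(x+Bt_0)^2$. So $R(s)\sim R(t)$ on
$\N$, and \eqref{e:cap} and \eqref{e:pen} give
\begin{equation}\label{e:case2}
Z(t+u)-x\le(z+\varepsilon)R(t)-\ell(u),\qquad u\ge-t .
\end{equation}

Next we bound from below the cost of stopping before $t$. The function
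$D(s)=R(s)-sR(t)/t$ is concave and nonnegative on $[0,t]$, and the integrand in
\eqref{e:left} equals $D(s)+D(t-s)$. By \eqref{e:foc},
$\int_0^tD=W(t)-tR(t)/2\ge c_KtR(t)$. Concavity gives
\[
\int_0^yD\ge\frac{yD(y)}2,\qquad
\int_0^yD\ge\frac{y^2}{t^2}\int_0^tD\ge c_K\frac{y^2R(t)}t .
\]
Since $yR(y)=yD(y)+y^2R(t)/t$, these bounds yield
\[
-f_t(-y)\ge c_K\,yR(y)/R(t),\qquad0\le y\le t .
\]
It follows that
\begin{equation}\label{e:early}
\ell(-y)\ge\E\ell(\chi_y)-C\sqrt\varepsilon R(t),\qquad0\le y\le t .
\end{equation}
To see this, note that $\E\ell(\chi_y)\le Bm(y)\le C(1+R(y))$, which settles the
case $R(y)\le\sqrt\varepsilon R(t)$. In the other case $y$ is large, and
$\ell(-y)\ge(c_K\sqrt\varepsilon-2\varepsilon)y\ge\varepsilon y\ge Bm(y)$.

Define $w(u)=-\E\ell(\chi_{-u})$ for $u\le0$ and $w(u)=-\ell(u)$ for $u>0$. Then
$\EY w(u+Y_1)\le w(u)$: there is equality for $u\le0$, and $\ell$ is
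nondecreasing on $(0,\infty)$. By \eqref{e:case2} and \eqref{e:early},
$Z(t+u)-x\le(z+C\sqrt\varepsilon)R(t)+w(u)$. Optional stopping and
Lemma~\ref{l:loss} give
\[
V-x\le(z+C\sqrt\varepsilon)R(t)-\E\ell(\chi_t)
\le\bigl(z-B/2+C\sqrt\varepsilon+o(1)\bigr)R(t)<0 .
\]
This proves \eqref{e:up}, and with it the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{c:log}]
For finite variance, apply Theorem~\ref{t:fin}. For infinite variance, apply
Theorem~\ref{t:ratio} and Lemma~\ref{l:loc}(i), noting that $I(x)\sim a^2/2$
because $v\sim v_0$ and the minimizers tend to infinity. In the Pareto case,
\[
v_0(t)\sim\frac{2C_S\,t^{3-\alpha}}{(\alpha-1)(2-\alpha)(3-\alpha)},
\]
and the minimum is attained at $t\sim(3-\alpha)x/((\alpha-1)B)$. Substitution
gives the stated constant.
\end{proof}

\section{Conclusion}\label{s:con}

We have shown that the Gaussian bound of \cite{GG} gives the tail of the limiting
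steady-state queue length up to a convergent factor, for all inter-arrival times
with finite variance and all processing times with finite mean. In particular,
the exponents of \cite{GG} and \cite{GL} do not depend on the arrivals being
Poisson.

Some questions remain. For finite variance, the constants in \eqref{e:const} are
expectations of Pickands type, and we have no closed form for them in general.
For infinite variance, our exact result is expressed through $\pr(M>x)$. Explicit
equivalents for such Gaussian probabilities are known under regularity
conditions on $v$ \cite{HP,De,Di}, and Theorem~\ref{t:ratio} transfers them to
the queue whenever they apply. Finally, we let $n\to\infty$ before $x\to\infty$.
It would be useful to know how fast $x$ may grow with $n$ before a few very long
jobs become the more likely cause of a long queue.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{l:ren}}

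The formula $\Var N_1(t)=2\int_0^tm-t$ is classical \cite{Cox}, and $m(t)=o(t)$
by the elementary renewal theorem. By \eqref{e:over},
$m(t)=\int_{[0,t]}r(t-s)U(ds)$. Hence
\[
\int_0^tm=\int_0^tr(s)U(t-s)\,ds=W(t)+\int_0^tr(s)m(t-s)\,ds,
\]
which proves (i).

For (ii), let $d$ be the span of $S$ if it is lattice, and $d=1$ otherwise. By
Blackwell's theorem \cite{As}, the $U$-mass of $[kd,(k+1)d)$ tends to $d$. The
function $s\mapsto\gamma(t-s)\mathbf 1\{s\le t\}$ has variation at most
$2\gamma(0)$ on $[0,\infty)$. Replacing it on each cell by its value at the left
endpoint changes both integrals by at most $C\gamma(0)$. All but a fixed number
of cells have $U$-mass within a factor $1\pm\varepsilon$ of $d$, and (ii)
follows.

Finally, $R(\infty)=\E S^2/2$. So (iii) follows from (i) and from (ii) with
$\gamma=r$. \qed

\subsection{Proof of Lemma~\ref{l:grow}}

For an integer $L$, the maximal ergodic inequality gives
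\[
\pr\Bigl(\sup_{k\ge1}\frac{|\zeta_n(kL)|}{kL}>\frac\varepsilon2\Bigr)
\le\frac{2\E|\zeta_n(L)|}{\varepsilon L}.
\]
This is uniformly small when $L$ is large. Fix such an $L$, and let $O_k$ be the
oscillation of $\zeta_n$ on $[kL,(k+1)L]$. Its second moment is bounded uniformly
in $n$ and $k$. By Chebyshev's inequality,
$\sum_{k\ge0}\pr(O_k>K+\varepsilon kL/2)\to0$ as $K\to\infty$, uniformly in $n$.
This proves tightness. The last claim follows by taking $\zeta_n(t)=\xi(\pm t)$.
\qed

\subsection{Proof of Lemma~\ref{l:infserv}}

Write $\xi=\mathcal A-\mathcal D$ with independent terms. Here $\mathcal A$ is a
Brownian motion of variance $c_A^2|t|$, and $\mathcal D$ has stationary
increments and variance $v_D(t)=\Var N_1(|t|)$.

Given the arrivals, the mean of $X_n^\infty(-t)$ is the $F(ds)$-average of the
number of arrivals in $(-t-s,-t]$. That number has mean $\lambda_ns$ and variance
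at most $C\lambda_ns$. By the renewal functional central limit theorem, and
truncation in $s$, the conditional mean of $g_n(t)$ converges in
finite-dimensional distributions to
\[
\int(\mathcal A(t+s)-\mathcal A(t))F(ds)-B .
\]
Given the arrivals, the remainder is a sum of independent centered terms bounded
by $n^{-1/2}$. Its second moment is at most $1$, so the moment bound of the lemma
holds. Let $S'$ be an independent copy of $S$. By the law of large numbers, the
conditional covariance of the remainder at lag $u\ge0$ converges in probability
to
\[
\int_0^\infty F(s)\bar F(s+u)\,ds=\E(S-S'-u)^+ .
\]
By Lindeberg's theorem the remainder converges to a Gaussian process with this
covariance, independent of $\mathcal A$.

It remains to check that $\int(\mathcal D(t+s)-\mathcal D(t))F(ds)$ has the same
covariance. Its covariance at lag $u$ is $-\frac12\Delta v_D(u)$, where
\[
\Delta f(u)=\E[f(u)-f(u+S)-f(u-S')+f(u+S-S')].
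\]
Put $w(u)=\sum_{k\ge0}\E(u-Y_k)^+$. Then $v_D(u)=2w(u)+2w(-u)-|u|-u^2$ and
$w(u)-\E w(u-S)=u^+$. Consequently $\Delta$ maps $w(u)$, $w(-u)$ and $u^2$ to
$u^+-\E(u+S)^+$, $u^--\E(u-S)^-$ and $-2$, respectively. Using
$|y|=2y^+-y=2y^-+y$ in the term $\Delta|u|$, we obtain
\[
-\tfrac12\Delta v_D(u)=\tfrac12\bigl(\E|u+S-S'|-|u|\bigr)=\E(S-S'-|u|)^+ ,
\]
as required. \qed

\begin{thebibliography}{99}
\bibitem{AT} R. J. Adler and J. E. Taylor (2007). \emph{Random Fields and
Geometry}. Springer.
\bibitem{AR} R. Aghajani and K. Ramanan (2020). The limit of stationary
distributions of many-server queues in the Halfin--Whitt regime. \emph{Math.
Oper. Res.} \textbf{45} 1016--1055.
\bibitem{As} S. Asmussen (2003). \emph{Applied Probability and Queues}, 2nd ed.
Springer.
\bibitem{Bo} A. A. Borovkov (1967). On limit laws for service processes in
multi-channel systems. \emph{Siberian Math. J.} \textbf{8} 746--763.
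\bibitem{Cox} D. R. Cox (1962). \emph{Renewal Theory}. Methuen.
\bibitem{De} K. D\c{e}bicki (2002). Ruin probability for Gaussian integrated
processes. \emph{Stochastic Process. Appl.} \textbf{98} 151--174.
\bibitem{Di} A. B. Dieker (2005). Extremes of Gaussian processes over an infinite
horizon. \emph{Stochastic Process. Appl.} \textbf{115} 207--248.
\bibitem{Di2} A. B. Dieker (2005). Conditional limit theorems for queues with
Gaussian input, a weak convergence approach. \emph{Stochastic Process. Appl.}
\textbf{115} 849--873.
\bibitem{DY} A. B. Dieker and B. Yakir (2014). On asymptotic constants in the
theory of extremes for Gaussian processes. \emph{Bernoulli} \textbf{20}
1600--1619.
\bibitem{Eh} A. Ehrhard (1983). Sym\'etrisation dans l'espace de Gauss.
\emph{Math. Scand.} \textbf{53} 281--301.
\bibitem{GG} D. Gamarnik and D. A. Goldberg (2013). Steady-state $GI/GI/n$ queue
in the Halfin--Whitt regime. \emph{Ann. Appl. Probab.} \textbf{23} 2382--2419.
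\bibitem{GM} D. Gamarnik and P. Mom\v cilovi\'c (2008). Steady-state analysis of
a multiserver queue in the Halfin--Whitt regime. \emph{Adv. in Appl. Probab.}
\textbf{40} 548--577.
\bibitem{Go} D. A. Goldberg (2013). On the steady-state probability of delay and
large negative deviations for the $GI/GI/n$ queue in the Halfin--Whitt regime.
arXiv:1307.0241.
\bibitem{GL} D. A. Goldberg and Y. Li (2017). Heavy-tailed queues in the
Halfin--Whitt regime. arXiv:1707.07775.
\bibitem{HW} S. Halfin and W. Whitt (1981). Heavy-traffic limits for queues with
many exponential servers. \emph{Oper. Res.} \textbf{29} 567--588.
\bibitem{HP} J. H\"usler and V. Piterbarg (1999). Extremes of a certain class of
Gaussian processes. \emph{Stochastic Process. Appl.} \textbf{83} 257--271.
\bibitem{JMM} P. Jelenkovi\'c, A. Mandelbaum and P. Mom\v cilovi\'c (2004). Heavy
traffic limits for queues with many deterministic servers. \emph{Queueing Syst.}
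\textbf{47} 53--69.
\bibitem{Lo} R. M. Loynes (1962). The stability of a queue with non-independent
inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.} \textbf{58}
497--520.
\bibitem{Pu} A. A. Puhalskii (2025). Moderate deviations of many-server queues,
idempotent processes and quasipotentials. arXiv:2503.20494.
\bibitem{Re} J. Reed (2009). The $G/GI/N$ queue in the Halfin--Whitt regime.
\emph{Ann. Appl. Probab.} \textbf{19} 2211--2269.
\bibitem{Sg} M. S. Sgibnev (1981). Renewal theorem in the case of an infinite
variance. \emph{Siberian Math. J.} \textbf{22} 787--796.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner (1996). \emph{Weak Convergence
and Empirical Processes}. Springer.
\bibitem{Wh} W. Whitt (2005). Heavy-traffic limits for the $G/H_2^*/n/m$ queue.
\emph{Math. Oper. Res.} \textbf{30} 1--27.
\end{thebibliography}

\end{document}
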